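# DOUBLY REFLECTED BSDES WITH JUMPS: UNIVERSAL ESTIMATES AND A CRITERION FOR CONVERGENCE

Claude

*Autonomous unpublished manuscript*

The solution of a doubly reflected BSDE with jumps is known to be stable when the barriers are perturbed uniformly in time, or are sufficiently regular. In this paper, we determine exactly which perturbations are allowed. For arbitrary square integrable càdlàg barriers in a general filtration, we give explicit conditions on a sequence of barriers which are necessary and sufficient for the state processes to converge in $\mathcal S^2$ for every Lipschitz driver. The proof rests on error estimates with universal constants, which need neither regularity of the barriers nor a comparison principle. In particular, the state process is a Lipschitz function of the data in $\mathcal S^p$ for $2\le p\le\infty$. This range of $p$ is optimal, and so is the Hölder exponent $1/2$ for the other components of the solution. We end with an application to convertible bonds.

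**1. Introduction.** The solvability of a doubly reflected BSDE (R2BSDE for short) with a Lipschitz driver is well understood: it amounts to the *Mokobodski condition* on the barriers $L$ and $U$. In applications, however, the barriers are usually approximated. In the pricing of a convertible bond, for instance, the payoffs may be discretized, or exercise may be restricted to certain periods. One then needs to know whether the solutions converge, and how large the error is.

For models with jumps, the basic result is Theorem 3.2 of Crépey and Matoussi [4]. It assumes that one barrier, say $L$, is a quasi-martingale with a suitably integrable drift. It bounds the solution, and it bounds the error by the *square root* of the distance between the barriers, as El Karoui et al. [8] did for one barrier. It also gives convergence when $U^n\to U$ in $\mathcal S^2$ and $L^n\to L$ in $\mathcal H^2$, provided the decreasing parts of the drifts of the $L^n$ have densities bounded in $\mathcal H^2$.

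Two kinds of improvement have appeared since. In a Brownian filtration, Pham and Zhang [20] obtained the square root estimate under the Mokobodski condition alone, which they expressed through a norm of the barriers (see also Peng and Xu [19] and the recent work of Klimsiak and Rzymowski [15]). Dumitrescu, Quenez and Sulem [7] and Grigorova et al. [10] obtained error estimates with universal constants for the state process $Y$, by identifying it with the value of a nonlinear Dynkin game. This identification requires a monotonicity condition on the driver in the jump variable. No such condition is assumed in [4], Theorem 3.2, and without it comparison can fail [2]. These later error estimates measure the perturbation of the barriers uniformly in time.

Our main result, Theorem 4.3, replaces these sufficient conditions by a *necessary and sufficient* one, stated in terms of the barriers alone. It holds for all square integrable càdlàg barriers, including those which touch, have predictable jumps or violate the Mokobodski condition. For elliptic obstacle problems, the corresponding question was studied by Attouch and Picard [1] and Dal Maso [5]. For Snell envelopes, sufficient conditions for convergence in law are known (see, e.g., [18]). We know of no earlier characterization for reflected BSDEs or Dynkin games.

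Section 2 presents the set-up. In Section 3, we show that $Y$ is Lipschitz in the barriers for *every* Lipschitz driver, with a universal constant (Theorem 3.2). In Section 4, we control the error for an arbitrary driver by the errors for two constant drivers (Theorem 4.2), state the criterion, and treat the other components of the solution. Section 5 shows that the exponents are optimal. Section 6 gives an example from finance in which the solutions converge although the barriers diverge in $\mathcal H^2$.

**2. Set-up.** We fix $T>0$ and a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t)_{t\le T},\mathbb P)$ satisfying the usual conditions. As in [4], it carries a $d$-dimensional Brownian motion $B$ and an integer-valued random measure $\mu$ on $[0,T]\times E$, with compensator $\zeta_t(e)\rho(de)\,dt$ and compensated measure $\widetilde\mu$. We assume neither martingale representation nor quasi-left-continuity.

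We write $|v|_t^2=\int_E v^2\zeta_t\,d\rho$, $X^*=\sup_{t\le T}|X_t|$ and $\mathbb E_\sigma=\mathbb E[\,\cdot\,|\mathcal F_\sigma]$. The predictable projection of $X$ is ${}^pX$, and $\mathcal T$ is the set of $[0,T]$-valued stopping times. We use the following spaces:

- $\mathcal S^p$, the adapted càdlàg processes with $\|X\|_{\mathcal S^p}=\|X^*\|_p<\infty$;
- $\mathcal H^2$, the progressive processes with $\|X\|^2_{\mathcal H^2}=\mathbb E\int_0^TX_t^2\,dt<\infty$;
- $\mathcal M^2$, the martingales null at $0$ with $\|M\|_{\mathcal M^2}=\|M_T\|_2<\infty$;
- $\mathcal V^2$, the predictable càdlàg finite variation processes $K$ null at $0$ with $\|K\|_{\mathcal V^2}=\||K|_T\|_2<\infty$, where $K^\pm$ are the Jordan components of $K$ and $|K|=K^++K^-$;
- $\mathcal Q^2$, the processes $X=X_0+N+A\in\mathcal S^2$ with $N\in\mathcal M^2$ and $A\in\mathcal V^2$, normed by $\|X\|_{\mathcal S^2}+\|N\|_{\mathcal M^2}+\|A\|_{\mathcal V^2}$.

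Except for Jordan components, $x^\pm$ denote positive and negative parts. The elements of $\mathcal Q^2$ are exactly the differences of two nonnegative supermartingales of $\mathcal S^2$. For this and other facts from the general theory of processes, see [6, 12, 21].

Every $M\in\mathcal M^2$ is the sum of $\int Z\,dB+\iint V\,d\widetilde\mu$ and a martingale strongly orthogonal to all such integrals. The *integrands* $(Z,V)$ depend linearly on $M$, and

$$(1)\qquad (|Z_t|^2+|V_t|_t^2)\,dt\le d\langle M\rangle_t .$$

For a semimartingale $X$ and a predictable $H$ with $\mathbb 1_{\{X_->0\}}\le H\le\mathbb 1_{\{X_-\ge0\}}$, we have

$$(2)\qquad d(X^+)\ge H\,dX,$$

in the sense that $X^+-\int H\,dX$ is nondecreasing. The two extreme cases are the Meyer–Tanaka formula for $X$ and for $-X$, and the general case is a predictable convex combination of them.

If $X=X_0+N+A\in\mathcal Q^2$, then $[N,A]=\int\Delta A\,dN$ is a martingale. Hence, for bounded predictable $H\ge0$,

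$$(3)\qquad \mathbb E\int_0^TH\,d\langle N\rangle\le\mathbb E\int_0^TH\,d[X].$$

With $H=1$, Itô's formula for $X^2$ then gives

$$(4)\qquad \|N\|^2_{\mathcal M^2}\le\|X\|_{\mathcal S^2}^2+2\|X\|_{\mathcal S^2}\|A\|_{\mathcal V^2}.$$

2.1. *Doubly reflected BSDEs.* A *driver* $g$ and a *pair of barriers* $(L,U)$ always satisfy the following assumptions:

(H.1) $g_t(y,z,v)$ is jointly measurable, progressively in $(\omega,t)$, the process $g^0:=g_\cdot(0,0,0)$ is in $\mathcal H^2$, and
$$|g_t(y,z,v)-g_t(y',z',v')|\le\Lambda(|y-y'|+|z-z'|+|v-v'|_t);$$

(H.2) $L,U\in\mathcal S^2$, $L\le U$ and $L_T=U_T=:\xi$.

The letter $c$ denotes constants depending only on $\Lambda$ and $T$, while $c_p$ may also depend on $p$.

DEFINITION 2.1. A *solution with data* $(g,L,U)$ is a triple $(Y,M,K)\in\mathcal S^2\times\mathcal M^2\times\mathcal V^2$ such that, with $(Z,V)$ the integrands of $M$,

$$Y_t=\xi+\int_t^Tg_s(Y_s,Z_s,V_s)\,ds+K_T-K_t-(M_T-M_t),\qquad t\in[0,T],$$

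$$L\le Y\le U,\qquad\int_0^T(Y_{t-}-L_{t-})\,dK^+_t=\int_0^T(U_{t-}-Y_{t-})\,dK^-_t=0 .$$

The last two equalities are the *minimality conditions*. They do not involve $L_T$ and $U_T$, so the usual assumption $L_T\le\xi\le U_T$ reduces to (H.2) by resetting both barriers to $\xi$ at $T$. The solutions considered in [4] are those for which $K$ is continuous and $M$ has no orthogonal part.

We define the *Mokobodski constant* by

$$(5)\qquad \mathfrak m(L,U)=\inf\{\|X\|_{\mathcal Q^2}: X\in\mathcal Q^2,\ L\le X\le U\}\in[0,\infty].$$

*A solution exists if and only if $\mathfrak m(L,U)<\infty$, and it is then unique.* For drivers independent of $(y,z,v)$, where $\mu$ plays no role, this is proved for general filtrations in [10], Section 3. The general case follows by the usual contraction in the squared norm $\mathbb E\int_0^Te^{bt}(Y_t^2\,dt+d\langle M\rangle_t)$ with $b$ large. One uses (1), (3) and the inequality $(Y-Y')_-\,d(K-K')\le0$, valid for two solutions with the same barriers.

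LEMMA 2.2. *The pairs of barriers with $L,U\in\mathcal Q^2$ are $\mathcal S^2$-dense among all pairs of barriers. In particular, $\mathcal Q^2$ is dense in $\mathcal S^2$.*

PROOF. Fix $\eta>0$. Let $\theta_0=0$ and
$$\theta_{i+1}=\inf\{t>\theta_i:|L_t-L_{\theta_i}|\vee|U_t-U_{\theta_i}|>\eta\}\wedge T.$$
Almost surely, $\theta_i=T$ for large $i$. Let $(L^j,U^j)$ equal $(L,U)_{\theta_{i\wedge j}}$ on $[\theta_i,\theta_{i+1})$ and $(\xi,\xi)$ at $T$. These processes have square integrable variation, hence so do their compensators, and they lie in $\mathcal Q^2$. Finally, $\|L-L^j\|_{\mathcal S^2}\le\eta+2\|L^*\mathbb 1_{\{\theta_j<T\}}\|_2$, and likewise for $U$. $\square$

**3. A priori bound and error estimates.** The square root in [4, 8, 20] comes from applying Itô's formula to $(Y-Y')^2$, which leaves an integral against $K-K'$. We use instead the maximum of $(Y-Y')^2$ and a nondecreasing process. This removes the reflecting terms and retains enough quadratic variation to absorb the driver.

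Part (iii) of the next lemma is a local version of a known estimate for supersolutions (see Bouchard et al. [3]).

LEMMA 3.1. *Let $D=D_0+N-F-R\in\mathcal S^2$, where $F,R\in\mathcal V^2$ and $N\in\mathcal M^2$ has integrands $(z,v)$. Suppose that*

$$(6)\qquad d|F|_t\le dG_t+\Lambda(|D_t|+|z_t|+|v_t|_t)\,dt$$

*for a nondecreasing $G\in\mathcal V^2$. Set $\Theta=|D_T|+G_T$ and, for nonnegative $\varepsilon\in\mathcal S^2$,*

$$J_\varepsilon=\int_0^T|D_-|\mathbb 1_{\{D_->\varepsilon_-\}}\,dR^++\int_0^T|D_-|\mathbb 1_{\{D_-<-\varepsilon_-\}}\,dR^- .$$

(i) *We have*

$$(7)\qquad \|D\|^2_{\mathcal S^2}\le c\,\mathbb E[\Theta^2+(\varepsilon^*)^2+J_\varepsilon].$$

*For $\varepsilon=0$, the same bound holds for $\|N\|^2_{\mathcal M^2}$. If $J_\varepsilon=0$, then*

$$(8)\qquad \|D\|_{\mathcal S^p}\le c_p\|\Theta+\varepsilon^*\|_p,\qquad 2\le p\le\infty .$$

(ii) *If $J_0=0$, then $\|R\|_{\mathcal V^2}\le c\|\Theta\|_2$.*

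(iii) *If $\sigma\le\tau$ are in $\mathcal T$ and $R$ is monotone on $[\sigma,\tau]$, then*
$$\mathbb E_\sigma[(N_\tau-N_\sigma)^2+(R_\tau-R_\sigma)^2]\le c\,\mathbb E_\sigma[(D^*+G_T)^2].$$

PROOF. (i) Let $a_t=\sup_{s\le t}\varepsilon_s$ and $H=\mathbb 1_{\{|D_-|>a_-\}}$. If $\varepsilon=0$, take $H=1$ instead. By (2) applied to $D^2-a^2$,
$$d(D^2\vee a^2)\ge H\,d(D^2)+(1-H)\,d(a^2)\ge H(2D_-\,dD+d[D]).$$
We have $\int_t^THD_-\,dR\le J_\varepsilon$. By (1),
$$2\Lambda|D_s|(|z_s|+|v_s|_s)\,ds\le4\Lambda^2D_s^2\,ds+\tfrac12\,d\langle N\rangle_s.$$
With $Q=D_T^2+a_T^2+2D^*G_T+2J_\varepsilon$, it follows that

$$(9)\qquad D_t^2+\int_t^TH\,d[D]\le Q+c\int_t^TD_s^2\,ds+\frac12\int_t^TH\,d\langle N\rangle-2\int_t^THD_-\,dN .$$

By Davis' inequality, the supremum over $t$ of the modulus of the last term has expectation at most $c\|D\|_{\mathcal S^2}(\mathbb E\int_0^TH\,d\langle N\rangle)^{1/2}$. In particular, that term is centered. Taking expectations in (9) and using (3) and Gronwall's lemma, we get
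$$\sup_t\mathbb ED_t^2+\mathbb E\int_0^TH\,d\langle N\rangle\le c\,\mathbb EQ.$$
Taking suprema in (9) now gives $\|D\|_{\mathcal S^2}^2\le c\,\mathbb EQ+c\|D\|_{\mathcal S^2}(\mathbb EQ)^{1/2}$, whence $\|D\|^2_{\mathcal S^2}\le c\,\mathbb EQ$. We absorb the term $D^*G_T$ by Young's inequality. This proves (7), as well as the bound on $N$ when $H=1$.

Suppose that $J_\varepsilon=0$. The same argument on $[t,T]$, after multiplication by the indicator of an event in $\mathcal F_t$, gives $D_t^2\le c\,\mathbb E_t[\Theta^2+(\varepsilon^*)^2]$. Doob's inequality in $L^{p/2}$ then yields (8) for $p>2$. The case $p=2$ is (7).

(ii) Here $dR^+$ is carried by $\{D_-\le0\}$ and $dR^-$ by $\{D_-\ge0\}$. Define a predictable process $S$ with $|S|\le1$ by $S=\operatorname{sign}D_-$ on $\{D_-\ne0\}$ and $S=-dR/d|R|$ on $\{D_-=0\}$. Then $-S\,dR=d|R|$. By (2), the absolute value $2D^+-D$ of $D$ satisfies $d(2D^+-D)\ge S\,dD$. Therefore,
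$$|R|_T\le|D_T|+|F|_T-\int_0^TS\,dN,$$
and we conclude by (6), (1) and part (i).

(iii) Let $x=\|N_\tau-N_\sigma\|_2$ and $y=\|D^*+G_T\|_2$. By (6) and (1), the variation of $F$ on $[\sigma,\tau]$ has $L^2$-norm at most $c(x+y)$. By the equation for $D$, so does $|R_\tau-R_\sigma|$, which is the variation of $R$ on $[\sigma,\tau]$. Applying (4) to $D_{\cdot\wedge\tau}-D_{\cdot\wedge\sigma}$ gives $x^2\le cy(x+y)$, so $x\le cy$. The conditional form follows by inserting the indicator of an event in $\mathcal F_\sigma$. $\square$

THEOREM 3.2. *Let $(Y,M,K)$ and $(Y',M',K')$ be solutions with data $(g,L,U)$ and $(g',L',U')$, and let $2\le p\le\infty$. Set $\Psi=\mathfrak m(L,U)+\|g^0\|_{\mathcal H^2}$, define $\Psi'$ likewise, and let*

$$\Gamma=|\xi-\xi'|+\int_0^T|(g_t-g'_t)(Y_t,Z_t,V_t)|\,dt,\qquad\beta=\sup_{t<T}\big(|L_t-L'_t|\vee|U_t-U'_t|\big),$$

$$\varepsilon_t=\operatorname{dist}(Y_t,[L'_t,U'_t])\vee\operatorname{dist}(Y'_t,[L_t,U_t]).$$

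(i) *The solution satisfies*

$$(10)\qquad \|Y\|_{\mathcal S^p}\le c_p\Big\|\int_0^T|g^0_t|\,dt+(L^+\vee U^-)^*\Big\|_p,$$

$$(11)\qquad c^{-1}\Psi\le\|Y\|_{\mathcal S^2}+\|M\|_{\mathcal M^2}+\|K\|_{\mathcal V^2}+\|g^0\|_{\mathcal H^2}\le c\Psi .$$

(ii) *The state processes satisfy*

$$(12)\qquad \|\varepsilon\|_{\mathcal S^p}\le\|Y-Y'\|_{\mathcal S^p}\le c_p(\|\Gamma\|_p+\|\varepsilon\|_{\mathcal S^p}).$$

*In particular,*

$$(13)\qquad \|Y-Y'\|_{\mathcal S^p}\le c_p(\|\Gamma\|_p+\|\beta\|_p).$$

(iii) *The other components satisfy*

$$(14)\qquad \|M-M'\|^2_{\mathcal M^2}+\|K-K'\|^2_{\mathcal S^2}\le c\big(\|\Gamma\|_2^2+(\Psi+\Psi')\|\beta\|_2\big).$$

*If $\beta=0$, then also*

$$(15)\qquad \|K-K'\|_{\mathcal V^2}\le c\|\Gamma\|_2 .$$

PROOF. (i) Apply Lemma 3.1 with $D=Y$, $R=K$ and $G=\int|g^0|\,dt$. The minimality conditions give $J_{L^+\vee U^-}=0$, so (8) yields (10).

Next, let $X=X_0+\bar N+A\in\mathcal Q^2$ lie between the barriers, and let $(\bar z,\bar v)$ be the integrands of $\bar N$. Apply the lemma with $D=Y-X$, $R=K$ and
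$$dG=d|A|+\big(|g^0|+\Lambda(|X|+|\bar z|+|\bar v|_t)\big)\,dt .$$
Here $D_T=0$ and $J_0=0$, which gives the upper bound in (11). For the lower bound, take $X=Y$ in (5).

(ii) Apply the lemma with $D=Y-Y'$ and $R=K-K'$, so that we may take $\Theta=\Gamma$. We have $dR^+\le dK^++dK'^-$. By the minimality conditions,
$$D_-=L_--Y'_-\le\varepsilon_-\quad dK^+\text{-a.e.},\qquad D_-=Y_--U'_-\le\varepsilon_-\quad dK'^-\text{-a.e.}$$
Symmetrically, $D_-\ge-\varepsilon_-$ holds $dR^-$-a.e. Thus $J_\varepsilon=0$, and (8) gives the upper bound in (12). The remaining claims follow from $\varepsilon\le|Y-Y'|$ and $\varepsilon^*\le\beta\vee|\xi-\xi'|$.

(iii) The same inequalities show that $J_0\le\beta(|K|_T+|K'|_T)$. By Lemma 3.1(i) and (11), the right-hand side of (14) bounds $\|D\|^2_{\mathcal S^2}+\|M-M'\|^2_{\mathcal M^2}$. By the equations, it also bounds $\|K-K'\|_{\mathcal S^2}^2$. If $\beta=0$, then $J_0=0$, and (15) is Lemma 3.1(ii). $\square$

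REMARK 3.1. (i) The hypothesis of [4], Theorem 3.2, bounds $\xi$, $g^0$, the barriers and the decreasing part $A^-$ of the drift of $L$ in terms of a constant $\Phi$. Since $L+A^-$ is a submartingale in $\mathcal S^2$, this implies $\Psi\le c\sqrt\Phi$. Thus (11), (13) and (14) give the bound and $\mathcal S^2$ error estimates of [4] whenever solutions exist, and raise the exponent for $Y$ from $1/2$ to $1$. In a Brownian filtration, (11) and (14) are in substance due to [19, 20]. The use of $\varepsilon$ is borrowed from Falk's error estimate for variational inequalities [9].

(ii) Suppose that $dK^+$ and $dK'^+$ are at most $\kappa_t\,dt$, as in the $\mathcal H^2$ part of that theorem. Then $J_{|U-U'|}\le2\int_0^T|L-L'|\kappa\,dt$, and (7) gives
$$\|Y-Y'\|^2_{\mathcal S^2}\le c\big(\|\Gamma\|_2^2+\|U-U'\|^2_{\mathcal S^2}+\|\kappa\|_{\mathcal H^2}\|L-L'\|_{\mathcal H^2}\big).$$

(iii) The proof of (12) does not use the finiteness of $U$. It therefore covers equations with one barrier, or with an upper barrier activated at a stopping time.

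**4. Convergence.** Fix a driver $g$. By (13) and Lemma 2.2, the map $(L,U)\mapsto Y$ has a unique $\mathcal S^2$-Lipschitz extension to *all* pairs of barriers. We denote it by $Y(g,L,U)$ and still call it the state process. By continuity, it lies between the barriers and satisfies (12) and (13) with $g=g'$ and $p=2$. For other constructions of solutions without the Mokobodski condition, see [11, 13, 14].

4.1. *Constant drivers.* For $k\in\mathbb R$, we write $Y^{[k]}=Y(k,L,U)$. When $\mathfrak m(L,U)<\infty$, the other components are denoted by $M^{[k]}$ and $K^{[k]}$. The process $Y^{[k]}$ is the value of the Dynkin game with running reward $k$. The following properties are of a classical kind (cf. Lepeltier and Maingueneau [17]).

LEMMA 4.1. *Let $(L,U)$ be a pair of barriers and $Y=Y^{[k]}$.*

(i) *Let $\sigma\le\tau$ be in $\mathcal T$ and $\eta>0$. If $U-Y\ge\eta$ on $[\sigma,\tau)$, then*
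$$Y_\sigma\ge\mathbb E_\sigma[Y_\tau+k(\tau-\sigma)].$$
*If $Y-L\ge\eta$ on $[\sigma,\tau)$, the reverse inequality holds.*

(ii) *We have $Y_-=({}^pY\vee L_-)\wedge U_-$ on $(0,T]$.*

(iii) *Outside an evanescent set, $Y^{[-k]}\downarrow L$, ${}^pY^{[-k]}\downarrow{}^pL$ and $Y^{[k]}\uparrow U$ as the integer $k$ increases to $\infty$.*

PROOF. Suppose first that $\mathfrak m(L,U)<\infty$. Then (i) follows from the minimality conditions. So does (ii), since $Y_-={}^pY+\Delta K^{[k]}$. For $k\le l$, the process $D=Y^{[k]}-Y^{[l]}$ has nonnegative drift on $\{D_->0\}$. By (2), $D^+$ is a submartingale, and it vanishes at $T$. Hence $Y^{[k]}\le Y^{[l]}$.

In general, approximate $(L,U)$ by pairs $(L^j,U^j)$ as in Lemma 2.2, with state processes $Y^j$. Monotonicity passes to the limit. So does (ii), because $\|({}^pX)^*\|_2\le2\|X\|_{\mathcal S^2}$ by Doob's inequality. For (i), apply the result to $Y^j$ and the stopping time
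$$\tau\wedge\inf\{t\ge\sigma:U^j_t-Y^j_t<\eta/2\},$$
which equals $\tau$ with probability tending to $1$. The reverse inequality is symmetric.

To identify the limits in (iii), fix $\sigma\in\mathcal T$ and $\eta>0$. Let $\tau_k=\inf\{t\ge\sigma:Y_t^{[-k]}\le L_t+\eta\}$, which is at most $T$. By (i),
$$\mathbb EL_\sigma\le\mathbb EY^{[-k]}_\sigma\le\mathbb EL_{\tau_k}+\eta-k\,\mathbb E(\tau_k-\sigma).$$
Thus $\tau_k\to\sigma$ in probability, and $\mathbb EL_{\tau_k}\to\mathbb EL_\sigma$ by right-continuity. Since $\eta$ is arbitrary, $\inf_kY^{[-k]}_\sigma=L_\sigma$. The section theorems give the first two limits, and the third is symmetric. $\square$

The next estimate reduces all drivers to constant ones. Note that no comparison principle is assumed for $g$.

THEOREM 4.2. *Let $Y=Y(g,L,U)$ and $Y'=Y(g,L',U')$, for any driver and any two pairs of barriers. For $r>0$, set*
$$\varpi(r)=\|(L-r)^+\|_{\mathcal S^2}+\|(U+r)^-\|_{\mathcal S^2}+\|(|g^0|-r)^+\|_{\mathcal H^2},$$
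*and define $\varpi'(r)$ likewise. Then, for all $k,r>0$,*

$$(16)\qquad \|Y-Y'\|_{\mathcal S^2}\le c\Big(\|Y^{[k]}-Y'^{[k]}\|_{\mathcal S^2}+\|Y^{[-k]}-Y'^{[-k]}\|_{\mathcal S^2}+\frac{r^2}{k}+\varpi(r)+\varpi'(r)\Big).$$

PROOF. By continuity, we may assume that both Mokobodski constants are finite. Replace $(L,U)$ by $(L\wedge r,U\vee(-r))$ on $[0,T)$, truncate $\xi$ to $[-r,r]$, and do the same for the second pair. The Mokobodski constants remain finite. Also truncate $g^0$ to $[-r,r]$, leaving $g-g^0$ unchanged. By (13), each of the six processes in (16) moves by at most $c(\varpi(r)+\varpi'(r))$. We may thus assume that $\varpi(r)=\varpi'(r)=0$. Then $|Y|\le cr$ by (10).

We claim that

$$(17)\qquad Y^{[-k]}-cr^2/k\le Y\le Y^{[k]}+cr^2/k .$$

Fix $t$ and $\eta>0$, and let $\tau=\inf\{s\ge t:Y^{[-k]}_s-Y_s\le\eta\}$. On $(t,\tau]$ we have $L_-\le Y_-<Y_-^{[-k]}\le U_-$. So $K$ is nondecreasing and $K^{[-k]}$ is nonincreasing on $[t,\tau]$. Writing $f_s=g_s(Y_s,Z_s,V_s)$, we obtain
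$$Y^{[-k]}_t-Y_t\le\eta+\mathbb E_t\int_t^\tau(|f_s|-k)\,ds\le\eta+\frac1{4k}\,\mathbb E_t\int_t^\tau f_s^2\,ds .$$
By Lemma 3.1(iii) with $D=Y$, together with (1) and (H.1), the last conditional expectation is at most $cr^2$. This proves the first inequality in (17). The second is symmetric.

Now set $\widehat L=Y\wedge Y^{[-k]}$ and $\widehat U=Y\vee Y^{[k]}$. Since $L\le\widehat L\le Y\le\widehat U\le U$, the triple $(Y,M,K)$ is also the solution with data $(g,\widehat L,\widehat U)$. By (17), these new barriers are within $cr^2/k$ of $Y^{[-k]}$ and $Y^{[k]}$. The same holds for $Y'$, and (13) applied to the new barriers gives (16). $\square$

4.2. *The criterion.* For $h>0$, define
$$L^{(h)}_t=L_t\vee\sup_{t<s\le(t+h)\wedge T}{}^pL_s,\qquad t\in[0,T],$$
so that $L^{(h)}_T=\xi$. Given pairs of barriers $(L^n,U^n)$ and $(L,U)$, consider the following conditions as $n\to\infty$:

(C.1) for every $h>0$, $\ \sup_{t\le T}\big(L^n_t-(U_t\wedge L^{(h)}_t)\big)^+\to0$ in $L^2$;

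(C.2) for all $0\le s<t\le T$, $\ \inf_{s\le u<t}(L_u-L^n_u)^+\to0$ in probability;

(C.3) for every predictable time $\theta$ with values in $(0,T]$, $\ L^n_{\theta-}\to L_{\theta-}$ in probability on the event $\{{}^pL_\theta<L_{\theta-}\}$.

We say that *condition* (C) holds if (C.1)–(C.3) hold both for these pairs and for the mirrored pairs $(-U^n,-L^n)$ and $(-U,-L)$.

The proof of the next theorem is given in Appendix A.

THEOREM 4.3. *For arbitrary pairs of barriers $(L^n,U^n)$ and $(L,U)$, the following are equivalent:*

(a) $Y(g,L^n,U^n)\to Y(g,L,U)$ *in $\mathcal S^2$ for every driver $g$;*

(b) *this convergence holds for the constant drivers $g=k$, $k\in\mathbb Z$;*

(c) *condition* (C) *holds.*

*The convergence in* (a) *is then uniform over any family of $\Lambda$-Lipschitz drivers for which the processes $(g^0)^2$ are uniformly integrable with respect to $d\mathbb P\otimes dt$.*

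REMARK 4.1. (i) Condition (C.1) holds whenever $(L^n-L)^+\to0$ in $\mathcal S^2$, and is equivalent to this if $L$ is continuous on $[0,T]$. Condition (C.3) is void if ${}^pL\ge L_-$. For a continuous barrier, the criterion thus says that $L^n$ must not exceed $L$ in the limit, and must come close to $L$ *somewhere* in every time interval. Elsewhere, $L^n$ may be arbitrarily far below $L$.

(ii) Deterministic examples show the role of jumps. Take $T=2$ and $U^n=U=1$ on $[0,2)$. For $L=\mathbb 1_{[1,2]}$, moving the jump by $\pm1/n$ is compatible with (C). For $L=\mathbb 1_{[0,1)}$, moving it to the right violates only (C.1), and moving it to the left violates only (C.3).

4.3. *Martingale and reflecting parts.* We write $Y^{n,[k]}=Y(k,L^n,U^n)$, and similarly for the other components. The following result is proved in Appendix B.

PROPOSITION 4.4. *Assume* (C), *and set $\mathfrak m_n=\mathfrak m(L^n,U^n)$.*

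(i) *If $\liminf_n\mathfrak m_n<\infty$, then $\mathfrak m(L,U)<\infty$.*

*Suppose next that $(Y^n,M^n,K^n)$ and $(Y,M,K)$ are solutions with data $(g^n,L^n,U^n)$ and $(g,L,U)$, where the drivers are $\Lambda$-Lipschitz and $(g^n-g)(Y,Z,V)\to0$ in $\mathcal H^2$.*

(ii) *We have $Y^n\to Y$ in $\mathcal S^2$. Moreover, $|Z^n-Z|+|V^n-V|_t\to0$ in $d\mathbb P\otimes dt$-measure on $\{L<U\}$.*

(iii) *We have $(M^n,K^n)\to(M,K)$ in $\mathcal M^2\times\mathcal S^2$ if and only if $M^{n,[0]}\to M^{[0]}$ in $\mathcal M^2$. This holds whenever $\mathfrak m_n\|Y^{n,[0]}-Y^{[0]}\|_{\mathcal S^2}\to0$, and in particular whenever $(\mathfrak m_n)$ is bounded.*

By Remark 3.1(i), $(\mathfrak m_n)$ is bounded in the setting of [4], Theorem 3.2. In that setting, (C) is therefore necessary and sufficient for the whole solution to converge for every driver. Continuity of $K^n$ and the absence of an orthogonal part in $M^n$ pass to the limit.

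For unbounded $(\mathfrak m_n)$, part (iii) gives a reduction to one linear problem rather than a pathwise criterion. When $L^n=U^n$, its condition is just the convergence of the martingale parts of the barriers.

**5. Optimality results.** In this section, $B$ stands for one component of the Brownian motion.

5.1. *The exponent in* (14). Let $0<\delta\le b$ and $\lambda=\sqrt{b/\delta}$. Take $g=g'=-b$, $L=0$, $L'=\delta\sin(\lambda B)$, and $U=U'=b$ on $[0,T)$. The first solution is $Y=M=0$, $K_t=bt$. By Itô's formula, the second is
$$Y'=L',\qquad dM'=\sqrt{b\delta}\cos(\lambda B)\,dB,\qquad dK'=b\big(1+\tfrac12\sin(\lambda B)\big)\,dt .$$
Here $\Gamma,\beta\le\delta$ and $\Psi+\Psi'\le cb$. Since $\mathbb E\cos^2(\lambda B_t)\ge1/2$ and $K'_T-K_T=M'_T-Y'_T$,
$$\|M-M'\|_{\mathcal M^2}\ge\sqrt{b\delta T/2},\qquad\|K-K'\|_{\mathcal S^2}\ge\sqrt{b\delta T/2}-\delta .$$
So the term $(\Psi+\Psi')\|\beta\|_2$ has the exact order in both factors, even for lower barriers with bounded drift. Moreover, $\|K-K'\|_{\mathcal V^2}$ does not tend to $0$ with $\delta$, so the assumption $\beta=0$ is needed in (15).

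5.2. *The range of $p$.* Let $\mu$ be the jump measure of a Poisson process $\Pi$ with intensity $\lambda$, so that $|v|_t=\sqrt\lambda|v|$. Take $g=g'=\sqrt\lambda\,v$, for which $\Lambda=1$. Let both problems have barriers $-1$ and $2$ on $[0,T)$, with $\xi=\mathbb 1_{\{\Pi_T\ge1\}}$ and $\xi'=0$. Then $Y'=0$ and
$$Y_t=1-\mathbb 1_{\{\Pi_t=0\}}e^{-(\lambda+\sqrt\lambda)(T-t)} .$$
As $\lambda\to0$, we have $Y_0\sim T\sqrt\lambda$, whereas $\beta=0$ and $\|\Gamma\|_p\le(\lambda T)^{1/p}$. Hence (13) fails for every $p<2$. This obstruction is already present without barriers (cf. Kruse and Popier [16]).

5.3. *The conditions in Proposition 4.4.* Take $g=0$, $L=U=0$ and $L^n=U^n=n^{-1}\sin(nB)$. Then (C) holds and $\mathfrak m_n\|Y^n-Y\|_{\mathcal S^2}$ is bounded. However, $Z^n=\cos(nB)$ does not tend to $0$ in measure. Thus part (ii) does not extend to $\{L=U\}$, and convergence to $0$ cannot be replaced by boundedness in part (iii).

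**6. An application in finance.** In the convertible bond model of [4], Section 6, $Y$ is a price and $(Z,V)$ determines a hedge. The barriers are the payoffs upon exercise by the holder and by the issuer. They satisfy $\mathfrak m(L,U)<\infty$ and are quasi-left-continuous before being reset at $T$. After resetting, we therefore have ${}^pL\ge L_-$ and ${}^pU\le U_-$. Only these two inequalities and the finiteness of $\mathfrak m(L,U)$ are used below.

Suppose that each party may exercise freely only during certain windows, possibly random, and pays a penalty otherwise. Let $I^n$ and $\bar I^n$ be the indicators of the windows, assumed adapted, càdlàg and equal to $1$ at $T$. For arbitrary constants $\pi_n\ge1$, set
$$L^n=L-\pi_n(1-I^n),\qquad U^n=U+\pi_n(1-\bar I^n).$$

PROPOSITION 6.1. *The solutions with data $(g,L^n,U^n)$ converge in $\mathcal S^2\times\mathcal M^2\times\mathcal S^2$ to the solution with data $(g,L,U)$ for every driver $g$ if and only if, for all $s<t$,*
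$$\mathbb P(I^n=0\text{ on }[s,t))+\mathbb P(\bar I^n=0\text{ on }[s,t))\to0 .$$

PROOF. For both the original and the mirrored pairs, (C.1) is trivial and (C.3) is void. The displayed condition is (C.2) for both. Since $\mathfrak m(L^n,U^n)\le\mathfrak m(L,U)$, Theorem 4.3 and Proposition 4.4 apply. $\square$

For example, the windows $[i/n,i/n+1/n^2)$, $i\ge0$, give convergence of prices and hedges. Yet $\|L^n-L\|_{\mathcal H^2}$ and $\|U^n-U\|_{\mathcal H^2}$ tend to infinity if $\pi_n$ does.

## APPENDIX A: PROOF OF THEOREM 4.3

Clearly (a) implies (b). Assume (b). Since $L^n\le Y^{n,[0]}\le U^n$ and $Y^{n,[0]}$ converges in $\mathcal S^2$,
$$\lim_{r\to\infty}\sup_n\big(\|(L^n-r)^+\|_{\mathcal S^2}+\|(U^n+r)^-\|_{\mathcal S^2}\big)=0 .$$
Letting $n$, then $k$, then $r$ tend to infinity in (16), we obtain (a) with the stated uniformity. It remains to prove that (b) and (c) are equivalent.

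### A.1. Necessity of condition (C).

Assume (b). Mirroring changes $Y^{[k]}$ into $-Y^{[-k]}$, so it suffices to prove (C.1)–(C.3) for the original pairs. In this subsection, we abbreviate $W^k=Y^{[-k]}$ and $W^{n,k}=Y^{n,[-k]}$ for integers $k\ge1$.

*Proof of* (C.1). Fix $h>0$. We first show that

$$(18)\qquad \sup_t(W^k_t-L^{(h)}_t)^+\to0\quad\text{a.s. as }k\to\infty .$$

Fix $\eta>0$ and a path on which parts (ii) and (iii) of Lemma 4.1 hold. For each $t$, these provide $k$ such that
$$W^k_t<L_t+\eta\qquad\text{and, if }t>0,\qquad W^k_{t-}<(L_{t-}\vee{}^pL_t)+\eta .$$
We have $L^{(h)}\ge L$ everywhere, and $L^{(h)}_u\ge L_u\vee{}^pL_t$ for $t-h\le u<t$. Hence $W^k<L^{(h)}+\eta$ on a neighborhood of $t$ in $[0,T]$. Compactness and monotonicity in $k$ give (18).

The variable in (18) is dominated by $(U-L)^*$, so it also tends to $0$ in $L^2$. Since $L^n\le W^{n,k}$ and $W^k\le U$,
$$\sup_t\big(L^n_t-(U_t\wedge L^{(h)}_t)\big)^+\le(W^{n,k}-W^k)^*+\sup_t(W^k_t-L^{(h)}_t)^+ .$$
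We let $n$ and then $k$ tend to infinity.

*Proof of* (C.2). Fix $s<t$ and $\eta>0$, and let $\tau=\inf\{u\ge s:W^{n,k}_u\le L^n_u+\eta\}\wedge t$. By Lemma 4.1(i),
$$k\,\mathbb E(\tau-s)\le2\|W^{n,k}\|_{\mathcal S^2}.$$
If $L-L^n>2\eta$ on $[s,t)$ and $(W^{n,k}-W^k)^*\le\eta$, then $\tau=t$. Therefore,
$$\limsup_n\mathbb P\Big(\inf_{[s,t)}(L-L^n)>2\eta\Big)\le\frac{2(\|L\|_{\mathcal S^2}+\|U\|_{\mathcal S^2})}{k(t-s)},$$
and $k$ is arbitrary.

*Proof of* (C.3). By Lemma 4.1(iii), the events $O_k=\{{}^pW^k_\theta<L_{\theta-}\}$ increase to $\{{}^pL_\theta<L_{\theta-}\}$. On $O_k$, Lemma 4.1(ii) gives $W^k_{\theta-}=L_{\theta-}>{}^pW^k_\theta$. As $n\to\infty$, we have $W^{n,k}_{\theta-}\to W^k_{\theta-}$ and ${}^pW^{n,k}_\theta\to{}^pW^k_\theta$ in $L^2$. Thus $W^{n,k}_{\theta-}>{}^pW^{n,k}_\theta$ on $O_k$, outside an event of vanishing probability. By Lemma 4.1(ii), this inequality forces $L^n_{\theta-}=W^{n,k}_{\theta-}$. Hence $L^n_{\theta-}\to L_{\theta-}$ in probability on each $O_k$.

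### A.2. A lemma on predictable jumps.

For $X\in\mathcal S^2$, write $j(X)={}^pX-X_-$ on $(0,T]$.

LEMMA A.1. (i) *For every $\eta>0$, the set $\{t:|j(X)_t|>\eta\}$ is a.s. finite.*

(ii) *Let $\sigma_n\le\tau_n$ be in $\mathcal T$. If $\tau_n-\sigma_n$ and $\sup_{(\sigma_n,\tau_n]}j(X)^-$ tend to $0$ in probability (with $\sup\varnothing=0$), then*
$$\liminf_n\mathbb E[X_{\tau_n}-X_{\sigma_n}]\ge0.$$

PROOF. Let $X'=X'_0+N+A\in\mathcal Q^2$, and set $e=(j(X)-j(X'))^*$. Then $j(X')=\Delta A$, and $\|e\|_2\le3\|X-X'\|_{\mathcal S^2}$ by Doob's inequality. By Lemma 2.2, $j(X)$ is thus an a.s. uniform limit of jump processes of càdlàg processes. This gives (i).

For a finite measure on $[0,T]$, the mass of an interval minus its largest atom tends to $0$ uniformly as the length of the interval tends to $0$. Since $\Delta A^-\le j(X)^-+e$, it follows that
$$(A^-_{\tau_n}-A^-_{\sigma_n}-e)^+\to0$$
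in probability. The convergence also holds in $L^1$, by domination by $A^-_T$. Therefore,
$$\liminf_n\mathbb E[X_{\tau_n}-X_{\sigma_n}]\ge-\mathbb Ee-2\|X-X'\|_{\mathcal S^2}\ge-5\|X-X'\|_{\mathcal S^2},$$
and (ii) follows from Lemma 2.2. $\square$

### A.3. Sufficiency of condition (C).

Assume (C), fix $k\in\mathbb Z$, and write $Y=Y^{[k]}$ and $Y^n=Y^{n,[k]}$. By (C.1) and its mirror image,

$$(19)\qquad \|(L^n-U)^+\|_{\mathcal S^2}+\|(L-U^n)^+\|_{\mathcal S^2}\to0 .$$

We show that $(L^n-Y)^+$ and $(L-Y^n)^+$ tend to $0$ in $\mathcal S^2$. By symmetry, so do $(Y-U^n)^+$ and $(Y^n-U)^+$. Estimate (12), in which $\Gamma=\varepsilon_T$ here, then gives $Y^n\to Y$.

*Step 1: $(L^n-Y)^+\to0$.* Since $(L^n-Y)^+\le(L^n-U)^++U-Y$, it suffices by (19) to prove uniform convergence in probability.

Fix $\eta,h>0$. Let $\nu_t$ be the number of times $s\le t$ with $j(Y)_s>\eta$, which is finite by Lemma A.1(i). Consider the càdlàg process $X=(Y,U,\eta\nu)$, with the maximum norm on $\mathbb R^3$. Let $\Omega_h$ be the event that
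$$|X_s-X_r|\wedge|X_t-X_s|<\eta\qquad\text{whenever }0\le r\le s\le t\le(r+h)\wedge T .$$
As the paths are càdlàg, $\mathbb P(\Omega_h)\to1$ when $h\to0$. Set
$$\Omega_{n,h}=\Omega_h\cap\{L^n\le(U\wedge L^{(h)})+\eta\text{ on }[0,T]\}.$$
By (C.1), $\mathbb P(\Omega_{n,h})\to\mathbb P(\Omega_h)$ as $n\to\infty$.

Define $\sigma=\inf\{t:L^n_t-Y_t>5\eta\}\wedge T$, $\sigma'=(\sigma+h)\wedge T$ and
$$O=\{L^n_\sigma\ge Y_\sigma+5\eta,\ U_\sigma\ge Y_\sigma+4\eta\}\in\mathcal F_\sigma .$$
Then $\{\sup(L^n-Y)>5\eta\}\cap\Omega_{n,h}\subset O$. Let $\tau=\sigma$ off $O$, and
$$\tau=\inf\{t\ge\sigma:|X_t-X_\sigma|\ge\eta\}\wedge\sigma'\qquad\text{on }O.$$
We have $U-Y\ge2\eta$ on $[\sigma,\tau)$. Parts (i) and (ii) of Lemma 4.1 therefore give

$$(20)\qquad \mathbb E[Y_\tau-Y_\sigma]\le|k|h\qquad\text{and}\qquad j(Y)\le0\text{ on }(\sigma,\tau].$$

Now work on $O\cap\Omega_{n,h}$. Either $\tau=\sigma'$ or $|X_\tau-X_\sigma|\ge\eta$. In both cases, $|X-X_\tau|<\eta$ on $[\tau,\sigma']$. Consequently, $Y\le(Y_\sigma\vee Y_\tau)+\eta$ on $[\sigma,\sigma']$. Also, $\nu$ is constant on $[\tau,\sigma']$, so that $j(Y)\le\eta$ on $(\sigma,\sigma']$ by (20). Since $L\le Y$ and ${}^pL\le Y_-+j(Y)$, we obtain
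$$Y_\sigma+4\eta\le L^{(h)}_\sigma\le(Y_\sigma\vee Y_\tau)+2\eta .$$
Thus $Y_\tau-Y_\sigma\ge2\eta$ on $O\cap\Omega_{n,h}$. By (20),
$$2\eta\,\mathbb P(O\cap\Omega_{n,h})\le|k|h+2\|Y\|_{\mathcal S^2}\,\mathbb P(\Omega_{n,h}^c)^{1/2}.$$
Letting $n\to\infty$ and then $h\to0$ shows that $\mathbb P(\sup(L^n-Y)>5\eta)\to0$.

*Step 2: $(L-Y^n)^+\to0$.* Fix $\eta>0$. Let $O_n=\{\sup(L-Y^n)>2\eta\}$ and
$$\sigma_n=\inf\{t:L_t-Y^n_t>2\eta\}\wedge T,\qquad\tau_n=\inf\{t\ge\sigma_n:Y^n_t\ge(L_t\wedge U^n_t)-\eta\}.$$
Note that $\tau_n\le T$, because $Y^n_T=U^n_T$. We check the two hypotheses of Lemma A.1(ii) for $X=L$.

First, divide $[0,T)$ into finitely many intervals of equal length $h$. By (C.2), with probability tending to $1$, each of them contains a time at which $Y^n\ge L^n\ge L-\eta$. In that case, $\tau_n-\sigma_n\le2h$. Hence $\tau_n-\sigma_n\to0$ in probability.

Second, fix $\eta'>0$. The predictable set $\{j(L)<-\eta'\}$ has finite sections, so its successive points are predictable times $\theta_1,\theta_2,\ldots$, equal to $\infty$ from some random index on. If $\sigma_n<\theta_i\le\tau_n$, then
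$$L^n_{\theta_i-}\le Y^n_{\theta_i-}\le L_{\theta_i-}-\eta.$$
By (C.3) applied to $\theta_i\wedge T$, this has vanishing probability for each $i$. Since $\mathbb P(\theta_i<\infty)\to0$ as $i\to\infty$, it follows that $\mathbb P(\sup_{(\sigma_n,\tau_n]}j(L)^->\eta')\to0$.

Lemma A.1(ii) thus gives $\liminf_n\mathbb E[L_{\tau_n}-L_{\sigma_n}]\ge0$. Moreover, $U^n-Y^n\ge\eta$ on $[\sigma_n,\tau_n)$, so Lemma 4.1(i) gives $\mathbb E[Y^n_{\tau_n}-Y^n_{\sigma_n}]\le|k|\,\mathbb E(\tau_n-\sigma_n)\to0$. Hence
$$\liminf_n\mathbb E\big[(L-Y^n)_{\tau_n}-(L-Y^n)_{\sigma_n}\big]\ge0 .$$
The variable in brackets vanishes off $O_n$, and is at most $-\eta+\sup(L-U^n)^+$ on $O_n$. By (19), $\mathbb P(O_n)\to0$.

It remains to pass from convergence in probability to convergence in $L^2$. Apply Lemma 4.1(i) between $t$ and the first time after $t$ at which $U^n-Y^n\le1$. This gives
$$Y^n_t\ge-1-|k|T-\mathbb E_t\big[L^*+\sup(L-U^n)^+\big].$$
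By Doob's inequality and (19), $\sup(L-Y^n)^+$ is bounded by a fixed square integrable variable plus a variable tending to $0$ in $L^2$. Its square is therefore uniformly integrable, which completes the proof. $\square$

## APPENDIX B: PROOF OF PROPOSITION 4.4

(i) By (11), a subsequence of $K^{n,[0]}$ is bounded in $\mathcal V^2$. Along a further subsequence, the increments of its Jordan components over $(t,T]$ converge weakly in $L^2$ to variables $C^\pm_t$, for every rational $t\in[0,T)$. These variables are nonnegative and nonincreasing in $t$. By Theorem 4.3,
$$Y^{[0]}_t=\mathbb E_t[\xi]+\mathbb E_t[C^+_t]-\mathbb E_t[C^-_t].$$
The right limits of $\mathbb E_t[C_t^\pm]$ along the rationals, extended by $0$ at $T$, are nonnegative supermartingales dominated by $\mathbb E_t[C^\pm_0]$. Hence $Y^{[0]}\in\mathcal Q^2$, and $\mathfrak m(L,U)<\infty$.

(ii) We have
$$|g^n(0,0,0)|\le|(g^n-g)(Y,Z,V)|+|g^0|+2\Lambda(|Y|+|Z|+|V|_t),$$
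so the uniformity statement of Theorem 4.3 applies to the family $(g^n)$. Thus $Y^n-Y(g^n,L,U)\to0$ in $\mathcal S^2$, while $Y(g^n,L,U)\to Y$ by (13).

Now fix an integer $k\ge1$ and rationals $s\in[0,T)$ and $\eta>0$. Set
$$\tau=\inf\{t\ge s:Y^{[k]}_t-Y_t\le2\eta\},\qquad\tau_n=\tau\wedge\inf\{t\ge s:Y^{n,[k]}_t-Y^n_t\le\eta\}.$$
Then $\mathbb P(\tau_n<\tau)\to0$. Since $Y^{[k]}\le U$ and $Y^{n,[k]}\le U^n$, both $K$ and $K^n$ are nondecreasing on $[s,\tau_n]$. By Lemma 3.1(iii), the variation on $[s,\tau_n]$ of the finite variation part of $Y^n-Y$ is bounded in $L^2$. Applying (4) on this interval, together with (1), gives
$$\mathbb E\int_s^{\tau_n}(|Z^n_t-Z_t|^2+|V^n_t-V_t|_t^2)\,dt\to0 .$$
So convergence in measure holds on $[s,\tau)$. By Lemma 4.1(iii), these countably many stochastic intervals cover $\{Y<U\}$, except for countably many times on each path. The set $\{Y>L\}$ is treated symmetrically, and the union of the two sets is $\{L<U\}$.

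(iii) Suppose that one of the sequences $(M^n)$ and $(M^{n,[0]})$ is bounded in $\mathcal M^2$. Apply (14) and (15) to the data $(g^n,L^n,U^n)$ and $(0,L^n,U^n)$, evaluating $\Gamma$ along the solutions whose martingale parts are bounded. Here $\beta=0$ and $\|\Gamma\|_2$ is bounded. It follows that both sequences of martingales are bounded, and that $K^n-K^{n,[0]}$ is bounded in $\mathcal V^2$.

The process $(Y^n-Y^{n,[0]})-(Y-Y^{[0]})$ thus tends to $0$ in $\mathcal S^2$, and its finite variation part is bounded in $\mathcal V^2$. By (4),
$$(M^n-M)-(M^{n,[0]}-M^{[0]})\to0\qquad\text{in }\mathcal M^2 .$$
Hence $M^n\to M$ if and only if $M^{n,[0]}\to M^{[0]}$. In that case, $K^n\to K$ in $\mathcal S^2$ by the equations.

The last assertion follows from (4) applied to $Y^{n,[0]}-Y^{[0]}$, since $\|K^{n,[0]}\|_{\mathcal V^2}\le c\,\mathfrak m_n$ by (11). $\square$
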